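\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Unique decomposition of tensor products]{Unique decomposition of
tensor products\\ from a congruence for Weyl numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rajan's theorem that the factors of a tensor
product of non-trivial irreducible representations of a complex simple Lie
algebra can be recovered from the product. It rests on a congruence: modulo
suitable powers of the variables, every Weyl numerator factors in the same
way as the Weyl denominator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
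Throughout, $\fg$ is a complex simple Lie algebra, and modules are finite
dimensional. Our purpose is to give a short proof of the following theorem
of Rajan \cite[Theorem 1]{R}:

\begin{theorem}\label{main}
If $V_1,\dots,V_n$ and $V'_1,\dots,V'_m$ are non-trivial irreducible
$\fg$-modules such that
\[ V_1\otimes\cdots\otimes V_n\simeq V'_1\otimes\cdots\otimes V'_m, \]
then $n=m$ and, after renumbering, $V_j\simeq V'_j$ for every $j$.
\end{theorem}

Since ${\rm End}(V)\simeq V\otimes V^*$, this contains the case from which
\cite{R} started:

\begin{corollary}
An irreducible $\fg$-module $V$ is determined up to duality by the
$\fg$-module ${\rm End}(V)$.
\end{corollary}

By the Weyl character formula, the theorem is a statement about products of
the normalized Weyl numerators $U_\lambda$, which are polynomials in
$l={\rm rank}(\fg)$ variables $x_i$. Rajan argues by induction on $l$, with
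a second induction for an auxiliary linear independence property. The
simplest earlier proof known to us is due to Venkatesh and Viswanath
\cite{VV}; it is also the basis of the generalizations in \cite{RV} and
\cite{RSVV}. They show that the lowest monomial of $\log U_\lambda$
containing all the variables is $x_1^{a_1}\cdots x_l^{a_l}$, where
$\lambda+\rho=\sum a_i\omega_i$. To do so they describe the terms of
$U_\lambda$ by means of reduced words, through two inductions on length.
They then expand the logarithm, and express the coefficient of this monomial
as an alternating sum over ordered partitions of the Dynkin diagram into
totally disconnected subsets. This sum is independent of $\lambda$, and they
evaluate it at $\lambda=0$ by the denominator formula.

Our observation is that the numerator itself can be factored, to all the
accuracy that is needed:
\begin{equation}\label{cong}
U_\lambda\equiv\prod_{\alpha=\sum c_i\alpha_i\in\Phi^+}
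\bigl(1-x_1^{a_1c_1}\cdots x_l^{a_lc_l}\bigr)
\pmod{x_1^{a_1+1},\dots,x_l^{a_l+1}}.
\end{equation}
This follows by matching $U_\lambda$ with the denominator term by term, and
one never has to know which terms survive. Exactly one binomial in
\eqref{cong} survives and involves all the variables, and it does the work
that $1-x^a$ does for $\mathfrak{sl}_2$. The resulting proof uses no
induction on rank or length, no reduced words, no partitions of the diagram
and no series expansions.

Several ingredients are taken from the earlier proofs. The passage to
numerators is from \cite{R}. Lemma \ref{three} below is a weak form of
\cite[Lemma 4]{R}; we prove it directly, and its first step, moving $w$ onto
a fundamental weight, also occurs there. From \cite{VV} come the plan of
choosing a smallest weight and discarding whatever misses a variable, and
the use of the denominator formula together with the root
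$\alpha_1+\cdots+\alpha_l$. Our map $\delta$ is a multiplicative form of
their regular part of the logarithm. The congruence \eqref{cong} is not
stated in \cite{VV}, although it could be extracted from their Lemma 2. What
we add is its direct proof, and its use in place of the combinatorial part
\cite[\S\S 4.1--4.3]{VV} of their argument.

Section 2 lists the textbook facts we need and restates the theorem in terms
of numerators. Section 3, on which nothing depends, shows the argument for
$\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. The proof is in Section 4.

\section{Preliminaries}

The following notation and facts are standard; see \cite{H}.

\begin{enumerate}
\item Let $\Phi^+$ be the set of positive roots, $\alpha_1,\dots,\alpha_l$
the simple roots, and $Q_+=\sum\Z_{\geq0}\,\alpha_i$. Let $W$ be the Weyl
group, $\epsilon$ its sign character, and $(\cdot,\cdot)$ a $W$-invariant
inner product on the real span of the roots.

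\item The sum $\alpha_1+\cdots+\alpha_l$ is a root. Indeed, the Dynkin
diagram is connected, so its vertices can be numbered in such a way that
$(\alpha_1+\cdots+\alpha_{i},\alpha_{i+1})<0$ for $1\le i<l$; and two
positive roots with negative inner product add up to a root
\cite[\S 9.4]{H}.

\item The fundamental weights $\omega_i$ are defined by
$2(\omega_i,\alpha_j)/(\alpha_j,\alpha_j)=\delta_{ij}$. Put
$\rho=\sum\omega_i$ and $P_+=\sum\Z_{\geq0}\,\omega_i$. A weight
$\lambda\in P_+$ is determined by the positive integers
\[ a_i(\lambda)=\frac{2(\lambda+\rho,\alpha_i)}{(\alpha_i,\alpha_i)},
\qquad 1\leq i\leq l. \]
Note that $a_i(0)=1$.

\item For $\lambda\in P_+$, let $V_\lambda$ be the irreducible module of
highest weight $\lambda$. Its set of weights is stable under $W$. It is
generated from a highest weight vector $v$ by the root vectors
$f_j\in\fg_{-\alpha_j}$, and $f_jv=0$ if $(\lambda,\alpha_j)=0$
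\cite[\S\S 20--21]{H}.

\item {\em Weyl's formulas.} Put $x_i=e^{-\alpha_i}$, and write
$x^\beta=\prod x_i^{c_i}$ for $\beta=\sum c_i\alpha_i$. For
$\lambda\in P_+$, the element $\lambda+\rho-w(\lambda+\rho)$ lies in $Q_+$,
and is zero only for $w=1$ \cite[\S 13.2]{H}. Hence
\[ U_\lambda=\sum_{w\in W}\epsilon(w)\,x^{\lambda+\rho-w(\lambda+\rho)} \]
is a polynomial in $\Z[x_1,\dots,x_l]$ with constant term $1$. The character
and denominator formulas \cite[\S 24.3]{H} read
\[ {\rm ch}\,V_\lambda=e^{\lambda}\,\frac{U_\lambda}{U_0},\qquad
U_0=\prod_{\alpha\in\Phi^+}(1-x^\alpha). \]
\end{enumerate}

We shall prove Theorem \ref{main} in the following form:

\begin{theorem}\label{num}
Let $\lambda_1,\dots,\lambda_r$ and $\mu_1,\dots,\mu_s$ be two lists of
weights in $P_+$ with
\begin{equation}\label{prod}
U_{\lambda_1}\cdots U_{\lambda_r}=U_{\mu_1}\cdots U_{\mu_s}.
\end{equation}
Then the two lists agree up to order.
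\end{theorem}

To deduce Theorem \ref{main}, write $V_j=V_{\lambda_j}$ and
$V'_j=V_{\mu_j}$, with all $\lambda_j$ and $\mu_j$ non-zero. The two tensor
products have the same highest weight, so $\sum\lambda_j=\sum\mu_j$.
Equating their characters and clearing denominators gives
\[ U_{\lambda_1}\cdots U_{\lambda_n}U_0^{\,m}
=U_{\mu_1}\cdots U_{\mu_m}U_0^{\,n}. \]
By Theorem \ref{num}, the non-zero weights on the two sides agree up to
order, as required.

\section{$\mathfrak{sl}_2$ and $\mathfrak{sl}_3$}

For $\mathfrak{sl}_2$ the numerators are the binomials $1-x^a$ with
$a\geq1$. Cancel the numerators common to both sides of \eqref{prod}. If any
remain, let $1-x^a$ be the one of least degree, occurring $k\geq 1$ times.
Modulo $x^{a+1}$ the equation becomes $1-kx^a=1$, which is false.

For $\mathfrak{sl}_3$ and $\lambda+\rho=a\omega_1+b\omega_2$, we have
\[ U_\lambda=1-x_1^a-x_2^b+x_1^ax_2^{a+b}+x_1^{a+b}x_2^b
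-x_1^{a+b}x_2^{a+b}. \]
Modulo $x_1^{a+1}$ and $x_2^{b+1}$, this gives
\[ U_\lambda\equiv 1-x_1^a-x_2^b\equiv
(1-x_1^a)(1-x_2^b)(1-x_1^ax_2^b), \]
while a numerator with a larger value of $a$ or of $b$ loses one of its two
variables. On polynomials with constant term $1$, the multiplicative
operation
\[ f\longmapsto \frac{f(x_1,x_2)}{f(x_1,0)\,f(0,x_2)} \]
removes all factors in one variable. Of $U_\lambda$ it leaves
$1-x_1^ax_2^b$, and we can finish as for $\mathfrak{sl}_2$.

\section{Proof of the main theorem for arbitrary $\fg$}

\begin{lemma}\label{three}
Fix $w\in W$ and an index $i$. For $\lambda\in P_+$, let $d(\lambda)$ be the
exponent of $x_i$ in the term of $U_\lambda$ indexed by $w$. Then one of the
following holds simultaneously for all $\lambda\in P_+$:
\[ d(\lambda)=0,\qquad d(\lambda)=a_i(\lambda),\qquad
d(\lambda)>a_i(\lambda). \]
\end{lemma}

\begin{proof}
The coefficient of $\alpha_i$ in a weight $\beta$ is
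$2(\beta,\omega_i)/(\alpha_i,\alpha_i)$. By $W$-invariance of the inner
product,
\[ d(\lambda)=\frac{2(\lambda+\rho,\gamma)}{(\alpha_i,\alpha_i)},
\qquad\text{where }\gamma=\omega_i-w^{-1}\omega_i. \]
Now $w^{-1}\omega_i$ is a weight of $V_{\omega_i}$, whose highest weight
vector is killed by every $f_j$ with $j\neq i$. So $\gamma$ is $0$, or
$\alpha_i$, or $\alpha_i$ plus a non-zero element of $Q_+$. As $\gamma$ does
not depend on $\lambda$, and $(\lambda+\rho,\alpha_j)>0$ for all $j$, these
are the three cases.
\end{proof}

Given $\lambda\in P_+$, write $a_i=a_i(\lambda)$ and put
\[ R_\lambda=\Z[x_1,\dots,x_l]/(x_1^{a_1+1},\dots,x_l^{a_l+1}),
\qquad y_i=x_i^{a_i}\in R_\lambda. \]
The monomials dividing $x_1^{a_1}\cdots x_l^{a_l}$ form a $\Z$-basis of
$R_\lambda$, and $y_i^2=0$ because $a_i\geq1$. We say that an element of
$R_\lambda$ is {\em free of $x_i$} if it is unchanged on setting $x_i=0$.

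\begin{corollary}\label{factor}
In the ring $R_\lambda$:
\begin{enumerate}
\item[(a)] $U_\lambda=\prod_{\alpha\in\Phi^+}(1-y^\alpha)$;
\item[(b)] if $\mu\in P_+$ and $a_i(\mu)>a_i$, then $U_\mu$ is free of
$x_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) In the three cases of Lemma \ref{three}, the elements $x_i^{d(\lambda)}$
and $y_i^{d(0)}$ are respectively both $1$, both $y_i$, or both $0$. This
holds for all $w$ and $i$, so $U_\lambda(x_1,\dots,x_l)=U_0(y_1,\dots,y_l)$
term by term. Now apply the denominator formula.

(b) By Lemma \ref{three}, every non-zero exponent of $x_i$ in $U_\mu$ is at
least $a_i(\mu)\geq a_i+1$. So the terms containing $x_i$ vanish in
$R_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{num}]
After cancelling in \eqref{prod}, we may assume that no weight belongs to
both lists. Suppose that some weights remain, and choose one of them,
$\lambda$, with $\sum_i a_i(\lambda)$ least. It occurs $k\geq1$ times in one
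list and does not occur in the other. Every remaining weight
$\mu\neq\lambda$ satisfies $a_i(\mu)>a_i(\lambda)$ for some $i$.

We work in $R_\lambda$. Since the $x_i$ are nilpotent, the elements with
constant term $1$ form a multiplicative group. For such an element $f$ and
$J\subset\{1,\dots,l\}$, let $f_J$ be the result of setting $x_j=0$ for all
$j\in J$, and put
\[ \delta(f)=\prod_{J\subset\{1,\dots,l\}} f_J^{\,(-1)^{|J|}}. \]
Then $\delta(fg)=\delta(f)\delta(g)$. If $f$ is free of some $x_i$, the
factors for $J$ and $J\cup\{i\}$, where $i\notin J$, cancel, so that
$\delta(f)=1$. By Corollary \ref{factor}(b), it follows that
$\delta(U_\mu)=1$ for every remaining $\mu\neq\lambda$.

Consider next a factor $1-y^\alpha$ in Corollary \ref{factor}(a), with
$\alpha=\sum c_i\alpha_i$. It is free of $x_i$ if $c_i=0$, and it equals $1$
if some $c_i\geq2$. This leaves only the root
$\alpha=\alpha_1+\cdots+\alpha_l$. With $z=y_1\cdots y_l$, we obtain
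\[ \delta(U_\lambda)=\delta(1-z)=1-z, \]
since $(1-z)_J=1$ for non-empty $J$. As $z^2=0$, applying $\delta$ to
\eqref{prod} gives
\[ 1=(1-z)^k=1-kz. \]
But $z$ belongs to a $\Z$-basis of $R_\lambda$, so $k=0$, a contradiction.
\end{proof}

\begin{remark}
The simplicity of $\fg$ was used only to know that
$\alpha_1+\cdots+\alpha_l$ is a root. It cannot be dropped: for
$\fg_1\oplus\fg_2$, the tensor product of an irreducible $\fg_1$-module and
an irreducible $\fg_2$-module is again irreducible.
\end{remark}

\begin{remark}
Theorem \ref{num} is proved in \cite[Theorem 4]{VV} for all indecomposable
symmetrizable Kac--Moody algebras, two weights being identified when they
have the same $a_i$. The argument above covers that case too. One regards
$R_\lambda$ as a quotient of $\Z[[x_1,\dots,x_l]]$, and raises each factor
of the denominator to the multiplicity of its root. Then
$\delta(U_\lambda)=(1-z)^c$, where $c\geq1$ is the multiplicity of
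$\alpha_1+\cdots+\alpha_l$, and the final equation becomes $1=1-kcz$.
\end{remark}

\end{document}
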